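\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Real zeros of random orthogonal polynomials]{A strong law and a sharp lower bound for the number of real zeros of random orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the number of real zeros of a random linear combination of the first $n+1$ orthonormal polynomials of a measure on the real line. Its mean is known to be $n/\sqrt3+o(n)$ for weights that are locally bounded above and below, if the coefficients are Gaussian, or if they have more than two moments and the basis is locally bounded. We prove that this asymptotic holds almost surely, and in the mean, for every measure with a.e.\ positive density on finitely many intervals and all centered i.i.d.\ coefficients of finite positive variance. Local results and results for general compact supports are included. For Gaussian coefficients and an arbitrary measure, we prove that the expected number of real zeros is at least $\sqrt{n(n+2)/3}$ in every degree, and we find all cases of equality.
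\end{abstract}

\maketitle

\section{Background}

The number of real zeros of a random polynomial depends strongly on the basis in which its coefficients are independent. For the monomials and Gaussian coefficients, Kac \cite{Ka} found that its mean is $(2/\pi+o(1))\log n$. Ibragimov and Maslova \cite{IM} showed that this remains true for centered coefficients in the domain of attraction of the normal law. Trigonometric polynomials behave differently: Dunnage \cite{Du} proved that in the Gaussian case the proportion of real zeros is asymptotically $1/\sqrt3$. Flasche \cite{Fl} obtained the same mean proportion for centered i.i.d.\ coefficients of finite variance, and Iksanov, Kabluchko and Marynych \cite{IKM} found the local limit of the zeros. Under additional assumptions on the coefficients, Angst and Poly \cite{AP} proved almost sure convergence of this proportion, by fixing the coefficients and observing the polynomial near a random point.

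Most Gaussian results start from the formula of Kac. The following version comes from \cite[Proposition 1.1]{LPX} and Lagrange's identity.

\begin{proposition}\label{prop1.1}
Let $g_0,\dots,g_n$ be real polynomials, with $g_0$ a nonzero constant, and let $c_0,\dots,c_n$ be independent standard Gaussian variables. Then $\sum_{j=0}^n c_jg_j$ has on average
\begin{equation}\label{kac}
\frac1\pi\int_{\R}\frac{\big(\sum_{j<k}(g_jg_k'-g_j'g_k)^2\big)^{1/2}}{\sum_{j}g_j^2}\,dx
\end{equation}
real zeros.
\end{proposition}

For a random polynomial of degree at most $n$ and a set $E\subset\C$, we write $N_n(E)$ for the number of zeros in $E$ counted with multiplicity, and $N_n^*(E)$ for the number of distinct ones. Both are set to $0$ if the polynomial vanishes identically. The Lebesgue measure of $E\subset\R$ is $|E|$, and ``a.e.'' always refers to this measure.

\section{Random orthogonal polynomials}

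Throughout, $\mu$ is a positive Borel measure on $\R$ with infinite support $K$ and with all moments finite. We write
\[
d\mu=w(x)\,dx+d\mu_s,\qquad \Sigma=\{x:w(x)>0\},
\]
where $\mu_s$ is singular and $w$ is a finite Borel function vanishing off $K$. Let $p_n(x)=\gamma_nx^n+\cdots$, $\gamma_n>0$, be the orthonormal polynomials of $\mu$, and let
\[
K_n(z,z')=\sum_{j=0}^{n-1}p_j(z)p_j(z'),\qquad z,z'\in\C,
\]
with no complex conjugation. We consider the random orthogonal polynomials
\begin{equation}\label{Pn}
P_n(x)=\sum_{j=0}^nc_jp_j(x),\qquad n\in\N,
\end{equation}
under the standing assumption that
\begin{equation}\label{coef}
c_0,c_1,\dots\ \text{ are real i.i.d.\ random variables with }\ \E[c_0]=0,\quad \E[c_0^2]=1.
\end{equation}
The value of the variance is only a normalization.

For Gaussian coefficients, the relation $\E[N_n(-1,1)]\sim n/\sqrt3$ was found by Das \cite{Da} for the Legendre basis and by Das and Bhatt \cite{DB} for Jacobi bases. Lubinsky, Pritsker and Xie \cite[Theorem 2.1]{LPX} proved that $\E[N_n(\R)]\sim n/\sqrt3$ when $K$ is a finite union of compact intervals, $\mu_s=0$, and $w$ is bounded away from $0$ and $\infty$ outside closed sets of arbitrarily small measure. Do, Nguyen and Vu \cite{DNV} reached the same conclusion for coefficients with a finite moment of order $2+\eps$. They assume that $\mu_s=0$ and that $w$, $1/w$ and $\sup_n|p_n|$ are locally bounded in the interior of $K$. They also have quantitative local estimates for coefficients that are not identically distributed, which we do not pursue. The variance and the central limit theorem in the Gaussian case are treated in \cite{LP} and \cite{DNNP}, and exponential weights in \cite{LPX2} and \cite{DLNNP}.

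Our first result removes the bounds on the weight and on the basis, allows any singular part, needs only two moments, and gives almost sure convergence.

\begin{theorem}\label{thm2.1}
Suppose that $K$ is a finite union of nondegenerate compact intervals, and that $w>0$ a.e.\ on $K$. Then the polynomials \eqref{Pn} with coefficients \eqref{coef} satisfy
\begin{equation}\label{global}
\lim_{n\to\infty}\frac1nN_n(\R)=\frac1{\sqrt3}\quad\text{almost surely,}\qquad\text{and}\qquad
\lim_{n\to\infty}\frac1n\E[N_n(\R)]=\frac1{\sqrt3}.
\end{equation}
\end{theorem}

For example, one may take $w(x)=\sum_k2^{-k}|x-x_k|^{-1/2}$ on $[-1,1]$, with $\{x_k\}$ dense in $[-1,1]$, and add a mass $2^{-k}$ at every $x_k$. The hypotheses of \cite{LPX} and \cite{DNV} listed above then fail on every subinterval.

Our second result shows that for Gaussian coefficients no measure gives a proportion smaller than $1/\sqrt3$, in any degree. Here the support may be unbounded and the measure may be singular. We are not aware of an earlier sharp bound of this kind.

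\begin{theorem}\label{thm2.2}
Let the coefficients be Gaussian. Then for every $\mu$ and every $n\ge1$,
\begin{equation}\label{sharp}
\E[N_n(\R)]\ge\sqrt{\frac{n(n+2)}3}.
\end{equation}
Equality holds if and only if the moments of $\mu$ of orders $0,\dots,2n$ agree with those of $c\,|x-\zeta|^{-2n-2}\,dx$ for some $c>0$ and $\zeta\in\C\setminus\R$. For each $n$, equality is attained by a weight on a compact interval that is bounded away from $0$ and $\infty$.
\end{theorem}

The expected number of real zeros for the weights $|x-\zeta|^{-2n-2}$ was computed, as an example, by Antezana, Marzo and Olsen \cite{AMO}. We prove that these weights are extremal by means of the isoperimetric inequality in the hyperbolic plane.

Theorem \ref{thm2.1} follows from local results for general compact supports. For a compact set $E\subset\R$ of logarithmic capacity $\operatorname{cap}(E)>0$, let $\nu_E$ be its equilibrium measure, and let $\nu_E'$ be the density of the absolutely continuous part of $\nu_E$; see \cite{Ra}. A measure $\mu$ with compact support $K$ is called STU regular, after Stahl, Totik and Ullman \cite{ST}, if $\gamma_n^{1/n}\to1/\operatorname{cap}(K)$.

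\begin{theorem}\label{thm2.3}
Let $K$ be compact with $|\Sigma|>0$, and let $a<b$. Assume one of the following:\\
(a) $\nu_K$ is absolutely continuous with respect to $w(x)\,dx$;\\
(b) $\mu$ is STU regular and $w>0$ a.e.\ on $[a,b]$.\\
Then
\begin{equation}\label{local}
\lim_{n\to\infty}\frac1nN_n([a,b])=\frac1{\sqrt3}\,\nu_K([a,b])
\end{equation}
almost surely and in the mean. In case (a), \eqref{global} holds as well.
\end{theorem}

Part (b) contains \cite[Theorem 2.2]{LPX}. Both parts are deduced from the next theorem, which needs no regularity and also extends \cite[Theorem 2.3(a)]{LPX}. For an open set $U\subset\R$, put
\[
\theta(U)=\int_{U\cap\Sigma}\nu_K'(x)\,dx,\qquad \widehat U=\{x+iy:\ x\in U,\ 0<|y|<1\}.
\]

\begin{theorem}\label{thm2.4}
Let $K$ be compact with $|\Sigma|>0$, and let $U\subset\R$ be open. Then, almost surely,
\begin{equation}\label{two}
\liminf_{n\to\infty}\frac1nN_n^*(U)\ge\frac{\theta(U)}{\sqrt3}
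\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac1nN_n(\widehat U)\ge\Big(1-\frac1{\sqrt3}\Big)\theta(U).
\end{equation}
In particular, almost surely,
\begin{equation}\label{squeeze}
\frac{\theta(\R)}{\sqrt3}\le\liminf_{n\to\infty}\frac1nN_n(\R)\le\limsup_{n\to\infty}\frac1nN_n(\R)\le\frac{\theta(\R)}{\sqrt3}+1-\theta(\R).
\end{equation}
\end{theorem}

The point of \eqref{two} is that it also counts the nonreal zeros. As there are at most $n$ zeros in all, a lower bound for the nonreal ones is an upper bound for the real ones. Lower bounds need only a local limit theorem and Fatou's lemma, so no uniform integrability or anti-concentration estimates are required. It also follows from \eqref{two} that Theorems \ref{thm2.1} and \ref{thm2.3} hold for $N_n^*$.

The hypothesis $w>0$ a.e.\ in Theorem \ref{thm2.1} implies STU regularity, but it cannot be replaced by it.

\begin{proposition}\label{prop2.5}
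There is an STU regular measure with support $[-1,1]$ such that, for Gaussian coefficients, $\lim_{n\to\infty}\E[N_n(\R)]/n=1$.
\end{proposition}

Thus, in the Gaussian case, $\E[N_n(\R)]/n$ always lies in $[1/\sqrt3,1]$, and both endpoints occur as limits for regular measures on $[-1,1]$. It would be interesting to know whether $\liminf\E[N_n(\R)]/n\ge1/\sqrt3$ for every $\mu$ when the coefficients have a continuous non-Gaussian distribution.

\section{Proofs}

We begin with the Gaussian results. Fix $n\ge1$. On the upper half-plane $\HH=\{z=x+iy:y>0\}$, with hyperbolic area $d\sigma=y^{-2}dx\,dy$, define
\[
u(z)=\log\frac{K_{n+1}(z,\bar z)}{|K_{n+1}(z,z)|},\qquad v=1-e^{-2u}.
\]
The real polynomial $K_{n+1}(z,z)$ has degree $2n$ and is positive on $\R$. Hence it has exactly $n$ zeros $\zeta_1,\dots,\zeta_n$ in $\HH$, listed with multiplicity. These are the points where $v=1$.

\begin{lemma}\label{lem3.1}
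(a) We have $v=4y^2h^2$, where $h$ is continuous on $\C$ and $0<h(z)\le C/(1+|z|^2)$ for some $C=C(\mu,n)$. For Gaussian coefficients, $\int_\R h(x)\,dx=\pi\,\E[N_n(\R)]$.\\
(b) In the sense of distributions on $\HH$,
\begin{equation}\label{pde}
\Delta u=\frac v{y^2}-2\pi\sum_{k=1}^n\delta_{\zeta_k}.
\end{equation}
Moreover, $\int_\HH v\,d\sigma=2\pi n$.
\end{lemma}

\begin{proof}
(a) Lagrange's identity gives $v=4y^2h^2$ with
\[
h(z)=\frac{\big(\sum_{0\le j<k\le n}W_{jk}(z)^2\big)^{1/2}}{K_{n+1}(z,\bar z)},\qquad
W_{jk}(z)=\frac{\Im\big(p_k(z)\overline{p_j(z)}\big)}{y}.
\]
Each $W_{jk}$ is a polynomial in $x,y$ of degree at most $2n-2$, and $W_{01}=\gamma_0\gamma_1\ne0$. Also $K_{n+1}(z,\bar z)\ge\gamma_0^2+|p_n(z)|^2\ge c(1+|z|^2)^n$ for some $c>0$. This proves the bounds for $h$. On the real line $W_{jk}=p_jp_k'-p_j'p_k$, so the last claim is \eqref{kac}.

(b) The function $F=\gamma_np_{n+1}/(\gamma_{n+1}p_n)$ is analytic off $\R$. The Christoffel--Darboux formula reads
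\begin{equation}\label{CD}
K_{n+1}(z,z')=p_n(z)p_n(z')\frac{F(z)-F(z')}{z-z'}.
\end{equation}
Hence $\Im F>0$ in $\HH$, and $u=\log\Im F-\log y-\log|F'|$. We have $\Delta\log\Im F=-|F'|^2/(\Im F)^2=-e^{-2u}/y^2$ and $\Delta\log y=-1/y^2$, while the zeros of $F'$ in $\HH$ are the $\zeta_k$. This proves \eqref{pde}.

The formula defining $u$ gives a function that is smooth near $\R$ and even in $y$, so $\partial u/\partial y=0$ on $\R$. For $|z|=r\to\infty$, the radial derivatives of $\log K_{n+1}(z,\bar z)$ and $\log|K_{n+1}(z,z)|$ are both $2n/r+O(r^{-2})$. Therefore the flux of $\nabla u$ through the boundary of $\HH\cap\{|z|<r\}$ tends to $0$. Green's formula and \eqref{pde} now give $\int_\HH v\,d\sigma=2\pi n$.
\end{proof}

Combining the coarea formula with an isoperimetric inequality on level sets is a classical method; see Talenti \cite{Ta} and Bandle \cite{Ba}, and Kulikov \cite{Ku} for its use in the hyperbolic plane. We apply it to $v$. Recall that a relatively compact, smoothly bounded open set in $\HH$, of hyperbolic area $A$ and hyperbolic perimeter $L$, satisfies
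\begin{equation}\label{iso}
L^2\ge A^2+4\pi A,
\end{equation}
with equality only for a disk \cite{Os}. The general case follows from that of Jordan domains by filling in holes and using the strict subadditivity of $\sqrt{A^2+4\pi A}$.

\begin{proof}[Proof of Theorem \ref{thm2.2}]
Write $\mathcal N=\E[N_n(\R)]$. For $0<t<1$, let
\[
\Omega_t=\{z\in\HH:v(z)>t\},\qquad A(t)=\sigma(\Omega_t),\qquad I(t)=\int_{\HH\setminus\Omega_t}v\,d\sigma.
\]
By Lemma \ref{lem3.1}, $\Omega_t$ is relatively compact in $\HH$, and
\begin{equation}\label{at1}
A(t)\to0,\qquad I(t)\to2\pi n\qquad\text{as }t\to1.
\end{equation}
The substitution $y=\eta\sqrt t$ gives
\[
\sqrt t\,A(t)=\int_\R\int_0^\infty\mathbf 1\big\{2\eta\,h(x+i\eta\sqrt t)>1\big\}\,\frac{d\eta}{\eta^2}\,dx.
\]
The integrand is dominated by the integrable function $\eta^{-2}\mathbf 1\{2C\eta>1+x^2\}$. Hence the right side tends to $2\int_\R h\,dx=2\pi\mathcal N$ as $t\to0$. Since $I(t)=\int_0^t(A(s)-A(t))\,ds$, we obtain
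\begin{equation}\label{at0}
A(t)\sim\frac{2\pi\mathcal N}{\sqrt t},\qquad I(t)\sim2\pi\mathcal N\sqrt t\qquad\text{as }t\to0.
\end{equation}

The function $v$ is real analytic and nonconstant, so $\nabla v$ vanishes only on a set of zero area. By the coarea formula, $A$ and $I$ are locally absolutely continuous on $(0,1)$, and for a.e.\ $t$
\[
-A'(t)=\int_{\{v=t\}}\frac{|dz|}{y^2|\nabla v|},\qquad I'(t)=-tA'(t).
\]
By Sard's theorem, a.e.\ $t$ is a regular value of $v$. For such $t$, the set $\Omega_t$ has smooth boundary $\{v=t\}$ and contains all the $\zeta_k$. Green's formula and Lemma \ref{lem3.1}(b) give
\[
\int_{\{v=t\}}|\nabla u|\,|dz|=2\pi n-\int_{\Omega_t}v\,d\sigma=I(t).
\]
On this curve $|\nabla v|=2(1-t)|\nabla u|$. By \eqref{iso} and the Cauchy--Schwarz inequality, for a.e.\ $t$,
\begin{equation}\label{diffineq}
A^2+4\pi A\le\bigg(\int_{\{v=t\}}\frac{|dz|}y\bigg)^2\le-2(1-t)\,I\,A'.
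\end{equation}
Now consider
\[
D(t)=I^2+2I\,(A+2\pi)+t\,(A^2+4\pi A).
\]
Using $I'=-tA'$ and \eqref{diffineq}, we find that
\[
D'(t)=2(1-t)\,I\,A'+A^2+4\pi A\le0\quad\text{a.e.}
\]
Thus $D$ is nonincreasing, and \eqref{at0} and \eqref{at1} yield
\[
12\pi^2\mathcal N^2=D(0+)\ge D(1-)=4\pi^2n(n+2).
\]
This is \eqref{sharp}.

Suppose that equality holds. Then \eqref{diffineq} is an equality for a.e.\ $t$, so $\Omega_t$ is a disk for a.e.\ $t$. The intersection of these disks is convex and equals $\{\zeta_1,\dots,\zeta_n\}$. Hence all $\zeta_k$ are equal to one point $\zeta$, and $F-F(\zeta)$ vanishes there to order $n+1$. It follows that
\[
p_n(z)\big(F(z)-F(\zeta)\big)=\gamma_n(z-\zeta)^{n+1},\qquad
p_n(z)\big(F(z)-\overline{F(\zeta)}\big)=\gamma_n(z-\bar\zeta)^{n+1}.
\]
As $\Im F(\zeta)>0$, formula \eqref{CD} becomes
\begin{equation}\label{extremal}
K_{n+1}(z,z')=\text{const}\cdot\frac{(z-\zeta)^{n+1}(z'-\bar\zeta)^{n+1}-(z-\bar\zeta)^{n+1}(z'-\zeta)^{n+1}}{z-z'}.
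\end{equation}

We compare this with the weight $|x-\zeta|^{-2n-2}$. After a real affine change of variable, $\zeta=i$. The map $P\mapsto P(\tan\phi)\cos^n\phi$ is then an isometry from the polynomials of degree at most $n$, with this weight, onto the span of $e^{ik\phi}$, $k=-n,-n+2,\dots,n$, in $L^2(-\pi/2,\pi/2)$. So the reproducing kernel for this weight, at the points $\tan\phi$ and $\tan\psi$, equals
\[
\frac{\sin\big((n+1)(\phi-\psi)\big)}{\pi\sin(\phi-\psi)\cos^n\phi\,\cos^n\psi},
\]
which has the form \eqref{extremal}. The coefficient matrix of $K_{n+1}$ is the inverse of the moment matrix $(\int x^{j+k}d\mu)_{j,k=0}^n$. Hence \eqref{extremal} is equivalent to the moment condition in the theorem.

Conversely, assume that condition, again with $\zeta=i$. The covariance of $P_n$ is $K_{n+1}$. Therefore $P_n(\tan\phi)\cos^n\phi$ is a stationary Gaussian process whose spectral measure is uniform on $\{-n,-n+2,\dots,n\}$. The mean of $k^2$ over this set is $n(n+2)/3$. By Rice's formula, the process has on average $\sqrt{n(n+2)/3}$ zeros in an interval of length $\pi$.

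Finally, let $w_0(x)=(1+x^2)^{-n-1}$. For $R>1$, let $g_R$ be the polynomial of degree at most $2n$ with $\int_{-1}^1x^jg_R\,dx=\int_{|x|>R}x^jw_0\,dx$ for $0\le j\le2n$. Then $g_R\to0$ uniformly on $[-1,1]$ as $R\to\infty$. For large $R$, the weight $w_0+g_R\mathbf 1_{[-1,1]}$ on $[-R,R]$ is bounded away from $0$ and $\infty$, and has the required moments.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2.5}]
Let $q_1<q_2<\cdots$ be the odd primes, and put $m_k=\sum_{i\le k}(q_i-1)$. Then $m_k\ge k^2$, and $q_k=O(k\log k)$. Set $a_{m_k}=e^{-\sqrt k}/2$, and $a_j=1/2$ for all other $j\ge1$. Let $\mu$ be the probability measure whose orthonormal polynomials satisfy
\[
xp_j=a_{j+1}p_{j+1}+a_jp_{j-1},\qquad p_{-1}=0,\quad p_0=1.
\]
Its Jacobi matrix $J$ has norm at most $1$ and contains arbitrarily long stretches with $a_j=1/2$. Hence $K=[-1,1]$. Also $\gamma_n=(a_1\cdots a_n)^{-1}=2^n\exp(O(n^{3/4}))$, so $\mu$ is STU regular.

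Given a large $n$, choose $k$ with $m_k\le n<m_{k+1}$. Put $m=m_k$, $l=\lfloor\sqrt k\rfloor$ and $\delta=q_k^{-3}$. Then $n-m=o(n)$ and $m_l=o(n)$. The zeros of $p_m$ are the eigenvalues of the upper left $m\times m$ block $J_m$ of $J$. Replacing $a_{m_l},a_{m_{l+1}},\dots,a_{m_{k-1}}$ by $0$ changes $J_m$ by at most $e^{-\sqrt l}<\delta/2$ in norm. The eigenvalues of the new matrix are those of $J_{m_l}$, together with the $m-m_l$ numbers
\[
\lambda=\cos(\pi r/q_i),\qquad l<i\le k,\quad 1\le r<q_i.
\]
The angles here differ by at least $\pi/q_k^2$ and lie in $[\pi/q_k,\pi-\pi/q_k]$. So the numbers $\lambda$ are more than $4\delta$ apart, and $\lambda\pm\delta\in[-1,1]$.

Call $\lambda$ good if $J_{m_l}$ has no eigenvalue in $(\lambda-2\delta,\lambda+2\delta)$. There are at least $m-2m_l$ good numbers. For a good $\lambda$, Weyl's perturbation inequality shows that $p_m$ has exactly one zero in $(\lambda-\delta,\lambda+\delta)$, and that both endpoints are at distance at least $\delta/2$ from the spectrum of $J_m$.

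Let $x$ be such an endpoint. The matrix $x-J_m$ maps $(p_0(x),\dots,p_{m-1}(x))$ to $(0,\dots,0,a_mp_m(x))$. Hence $K_m(x,x)\le(2a_m/\delta)^2p_m(x)^2$. For $0\le j\le n-m$, the recurrence gives
\[
p_{m+j}=p_mU_j-2a_mp_{m-1}U_{j-1},
\]
where $U_j$ are the Chebyshev polynomials of the second kind, $U_{-1}=0$, and $|U_j|\le j+1$ on $[-1,1]$. With $T=\sum_{j=0}^{n-m}c_{m+j}U_j$, we therefore have
\[
\E\bigg[\Big(\frac{P_n(x)}{p_m(x)}-T(x)\Big)^2\bigg]\le(1+n^3)\,\delta^{-2}e^{-2\sqrt k}\to0.
\]
On the other hand, $T(x)$ is Gaussian with variance at least $1$. Thus with probability $1-o(1)$, uniformly in good $\lambda$, the product $P_nT$ has the sign of $p_m$ at both points $\lambda\pm\delta$, and so vanishes between them. Since $T$ has at most $n-m$ zeros,
\[
\E[N_n(\R)]\ge(1-o(1))(m-2m_l)-(n-m)=n-o(n).\qedhere
\]
\end{proof}

We turn to general coefficients. From now on $K$ is compact and $|\Sigma|>0$, so that $\operatorname{cap}(K)>0$. Put
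\[
S(z)=\frac{\sin\pi z}{\pi z},\qquad\rho_n(x)=\frac1n\,w(x)K_{n+1}(x,x),
\]
and note that $\int\rho_n\,dx\le(n+1)/n$. We use two known results on reproducing kernels. Eichinger, Luki\'c and Simanek \cite[Theorem 1.2 and Corollary 1.3]{ELS} proved that for a.e.\ $x\in\Sigma$,
\begin{equation}\label{univ}
\lim_{n\to\infty}\frac1{K_n(x,x)}K_n\Big(x+\frac s{w(x)K_n(x,x)},\,x+\frac{s'}{w(x)K_n(x,x)}\Big)=S(s-s'),
\end{equation}
uniformly for $s,s'$ in compact sets. Totik \cite{To} (see also \cite[Theorem 1.7]{Si}) proved that if $E\supset K$ is a finite union of nondegenerate compact intervals, then
\begin{equation}\label{totik}
\liminf_{n\to\infty}\rho_n(x)\ge\nu_E'(x)\quad\text{for a.e. }x\in\Sigma.
\end{equation}
The next lemma records two consequences. We claim no novelty for them; part (b) is the subexponential growth property studied in \cite{BLS}.

\begin{lemma}\label{lem3.2}
For a.e.\ $x\in\Sigma$,\\
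(a) $\liminf_{n\to\infty}\rho_n(x)\ge\nu_K'(x)>0$;\\
(b) $\max_{j\le n}p_j(x)^2/K_{n+1}(x,x)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
(a) For a compact $E\subset\R$ of positive capacity, consider the Green function
\[
g_E(z)=\int\log|z-t|\,d\nu_E(t)-\log\operatorname{cap}(E).
\]
It is nonnegative, positive off $E$, and zero a.e.\ on $E$. In $\HH$ it is the Poisson integral of its values on $\R$, because this is true of $\log|z-t|$ for each real $t$. Thus
\[
\frac{g_E(x+iy)}y=\frac1\pi\int_\R\frac{g_E(t)\,dt}{(t-x)^2+y^2}.
\]
Let $y\downarrow0$. For a.e.\ $x\in E$ we have $g_E(x+iy)\to g_E(x)=0$. Also $\partial_yg_E(x+iy)$ is $\pi$ times the Poisson integral of $\nu_E$, so it tends to $\pi\nu_E'(x)$ a.e. Therefore
\begin{equation}\label{dens}
\nu_E'(x)=\frac1{\pi^2}\int_\R\frac{g_E(t)}{(t-x)^2}\,dt>0\quad\text{for a.e. }x\in E.
\end{equation}
The sets $E_m=\{x\in\R:\operatorname{dist}(x,K)\le1/m\}$ are finite unions of intervals. Their Green functions vanish on $K$ and increase to $g_K$ off $K$ \cite[Section 4.4]{Ra}. By \eqref{dens} and monotone convergence, $\nu_{E_m}'\to\nu_K'$ a.e.\ on $K$. Now apply \eqref{totik} with $E=E_m$.

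(b) Fix $x$ satisfying (a) and \eqref{univ}. Put
\[
t_n=\frac{K_n(x,x)}{K_{n+1}(x,x)}\in(0,1],\qquad
\psi_n(s)=K_{n+1}(x,x)^{-1/2}\,p_n\Big(x+\frac s{w(x)K_{n+1}(x,x)}\Big).
\]
Applying \eqref{univ} to $K_{n+1}$ and to $K_n$, and subtracting, we get
\[
\psi_n(s)\psi_n(s')=S(s-s')-t_nS\big(t_n(s-s')\big)+o(1).
\]
Let $t$ be a limit point of $\{t_n\}$. The identity $(\psi_n(s)\psi_n(0))^2=\psi_n(s)^2\psi_n(0)^2$ gives $(S(s)-tS(ts))^2=(1-t)^2$ for all real $s$. Letting $s\to\infty$ shows that $t=1$. Hence $p_n(x)^2/K_{n+1}(x,x)\to0$. Since $K_n(x,x)$ increases to $\infty$ by (a), part (b) follows.
\end{proof}

The following deterministic estimate gives tightness without any bounds on the weight.

\begin{lemma}\label{lem3.3}
For each $\eps>0$ there is $M>0$ with the following property. If $P$ is a real polynomial of degree at most $n$, $n\ge1$, then for all real $x$ outside a set of measure at most $\eps$,
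\[
|P(x+z/n)|\le|P(x)|\,e^{M(|z|+|z|^2)},\qquad z\in\C.
\]
\end{lemma}

\begin{proof}
Assume that $P\not\equiv0$, and let $z_k$ be its zeros. The inequality $\log|1+\xi|\le\Re\xi+|\xi|^2/2$ gives, when $P(x)\ne0$,
\[
\log\Big|\frac{P(x+z/n)}{P(x)}\Big|\le\frac{|z|}n\Big|\frac{P'(x)}{P(x)}\Big|+\frac{|z|^2}{2n^2}\sum_k\frac1{|x-z_k|^2}.
\]
Since $P$ is real,
\[
\frac{P'(x)}{P(x)}=\sum_k\Re\frac1{x-z_k}=\text{P.V.}\int\frac{d\eta(t)}{x-t}.
\]
Here $\eta$ is the sum of the unit masses at the real zeros and of the probability measures $\pi^{-1}|\Im z_k|\,|t-z_k|^{-2}dt$ for the nonreal ones. As $\eta(\R)\le n$, the weak type inequality for the Hilbert transform of a measure \cite{Lo} gives $|\{x:|P'(x)/P(x)|>Mn\}|\le C/M$, with $C$ absolute.

Next, remove the intervals $|x-\Re z_k|<\eps/(4n)$, of total length at most $\eps/2$. The integral of $n^{-2}\sum_k|x-z_k|^{-2}$ over the rest of $\R$ is at most $8/\eps$. So there this function exceeds $M$ only on a set of measure at most $8/(\eps M)$. It remains to take $M$ large.
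\end{proof}

Let $\mathcal H$ be the space of entire functions that are real on $\R$, with the topology of locally uniform convergence. The series
\[
G(z)=\sum_{k\in\Z}\xi_kS(z-k),
\]
with independent standard Gaussian $\xi_k$, defines a random element of $\mathcal H$ with $\E[G(z)G(z')]=S(z-z')$. Its law is invariant under real translations. The next lemma is a special case of known formulas; see Feldheim \cite{Fe}.

\begin{lemma}\label{lem3.4}
The real zeros of $G$ are almost surely simple. For $\rho>0$, the strip $0<\Re z<\rho$ contains on average $\rho/\sqrt3$ real zeros and $(1-1/\sqrt3)\rho$ nonreal zeros of $G$.
\end{lemma}

\begin{proof}
Simplicity follows from Bulinskaya's lemma, and by Rice's formula the real zeros have intensity $\sqrt{-S''(0)}/\pi=1/\sqrt3$; see \cite{AW}. By stationarity, $\varphi(y)=\E[\log|G(x+iy)|]$ does not depend on $x$. Taking expectations in the identity $\Delta\log|G|=2\pi\sum_{G(z)=0}\delta_z$, we see that the expected counting measure of all zeros is $(2\pi)^{-1}dx\otimes\varphi''$. In particular, $\varphi''$ is a positive measure.

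A centered Gaussian vector $V$ in $\R^2$ with $\E[|V|^2]=1$ satisfies $-C\le\E[\log|V|]\le0$, with $C$ absolute. The upper bound is Jensen's inequality, and the lower one holds because one coordinate has variance at least $1/2$. Since $\E[|G(iy)|^2]=\sinh(2\pi y)/(2\pi y)$, we get $\varphi(y)/|y|\to\pi$ as $|y|\to\infty$. Thus $\varphi''$ has total mass $2\pi$, and the strip contains $\rho$ zeros on average.
\end{proof}

The next lemma is an almost sure central limit theorem of Salem--Zygmund type. The idea of counting zeros through such a theorem is due to Angst and Poly \cite{AP}, and convergence in a space of analytic functions is used for zeros in \cite{IKM}. Both papers treat the trigonometric basis.

\begin{lemma}\label{lem3.5}
Let $B\subset\Sigma$ be a Borel set with $|B|>0$, and let $X$ be uniformly distributed on $B$. For almost every fixed sequence $\{c_j\}$, the functions
\[
f_n(z)=\sqrt{w(X)/n}\;P_n(X+z/n),
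\]
which are random only through $X$, have the following property. Every subsequence of $\{f_n\}$ has a further subsequence converging in law in $\mathcal H$ to $\sqrt\rho\,G(\rho z)$, where $\rho$ is a positive random variable, independent of $G$, with mean at least $|B|^{-1}\int_B\nu_K'\,dx$.
\end{lemma}

\begin{proof}
We write $\av{\cdot}$ for the average over $x\in B$, and keep $\E$ for the expectation over the coefficients. Let $\mathbf c=(c_0,\dots,c_n)$. Fix real numbers $s_1,\dots,s_m$ and $t_1,\dots,t_m$, and put $x_k=x+s_k/n$. Define $\alpha(x)\in\R^{n+1}$ and $Y_n:\R^{n+1}\to\C$ by
\[
\alpha_j(x)=\frac1{\sqrt n}\sum_{k=1}^mt_k\sqrt{w(x_k)}\,p_j(x_k),\qquad Y_n(\mathbf b)=\av{e^{i\,\mathbf b\cdot\alpha}}.
\]
Orthonormality gives $\int(\sum_jb_jp_j)^2w\,dx\le|\mathbf b|^2$. Hence, with $\tau=|B|^{-1/2}\sum_k|t_k|$,
\[
\av{(\mathbf b\cdot\alpha)^2}\le\frac{\tau^2|\mathbf b|^2}n,\qquad\mathbf b\in\R^{n+1}.
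\]
It follows that $Y_n$ has Lipschitz constant at most $\tau/\sqrt n$, and that the Hessians of $\Re Y_n$ and $\Im Y_n$ have norm at most $\tau^2/n$.

We first show that
\begin{equation}\label{conc}
Y_n(\mathbf c)-\E[Y_n(\mathbf c)]\to0\quad\text{almost surely.}
\end{equation}
For $L\in\N$, let $\tilde c_j=c_j\mathbf 1\{|c_j|\le L\}$. Talagrand's inequality \cite[Corollary 4.10]{Le} states that a convex function $\Phi$ on $[-L,L]^{n+1}$ with Lipschitz constant $\lambda$ satisfies
\[
\PP\big(|\Phi(\tilde{\mathbf c})-\operatorname{med}\Phi(\tilde{\mathbf c})|>t\big)\le4\exp\big(-t^2/(16L^2\lambda^2)\big),\qquad t>0.
\]
Let $\Psi(\mathbf b)=\tau^2|\mathbf b|^2/(2n)$. The functions $\Psi$, $\Psi+\Re Y_n$ and $\Psi+\Im Y_n$ are convex, with $\lambda=O(n^{-1/2})$ on this cube. For each of them the mean and the median differ by $O(n^{-1/2})$, and the Borel--Cantelli lemma applies. Subtracting, we obtain \eqref{conc} with $\tilde{\mathbf c}$ in place of $\mathbf c$. Furthermore,
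\[
|Y_n(\mathbf c)-Y_n(\tilde{\mathbf c})|\le\tau|\mathbf c-\tilde{\mathbf c}|/\sqrt n.
\]
By the strong law of large numbers and the Cauchy--Schwarz inequality, almost surely
\[
\limsup_{n\to\infty}\big|Y_n(\mathbf c)-\E[Y_n(\mathbf c)]\big|\le2\tau\,\big(\E[c_0^2\mathbf 1\{|c_0|>L\}]\big)^{1/2}.
\]
Letting $L\to\infty$ proves \eqref{conc}.

Next we evaluate $\E[Y_n(\mathbf c)]$. The functions $\rho_n$ are bounded in $L^1(\R)$ and vanish off $\Sigma$. By Lemma \ref{lem3.2}(b),
\[
\frac1n\max_{j\le n}w(x)p_j(x)^2=\rho_n(x)\max_{j\le n}\frac{p_j(x)^2}{K_{n+1}(x,x)}\to0\quad\text{in measure on }\R.
\]
Lebesgue measure is translation invariant, so $\max_j|\alpha_j|\to0$ in measure too. Translation is continuous in $L^1(\R)$ and $w>0$ on $B$, so
\begin{equation}\label{ratio}
w(x_k)/w(x)\to1\quad\text{in measure on }B.
\end{equation}
We have $x_k=x+s_k\rho_n(x)/(w(x)K_{n+1}(x,x))$, and $\rho_n$ is bounded in measure. Hence \eqref{univ} and \eqref{ratio} give, in measure on $B$,
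\[
|\alpha(x)|^2=\frac1n\sum_{k,l}t_kt_l\sqrt{w(x_k)w(x_l)}\,K_{n+1}(x_k,x_l)=V(\rho_n(x))+o(1),
\]
where
\[
V(\rho)=\rho\sum_{k,l}t_kt_lS\big(\rho(s_k-s_l)\big)
\]
is the variance of $\sum_kt_k\sqrt\rho\,G(\rho s_k)$. In particular, $|\alpha|$ is bounded in measure. The characteristic function of $c_0$ satisfies $\chi(t)=\exp(-t^2/2+o(t^2))$ as $t\to0$. By bounded convergence,
\begin{equation}\label{mean}
\E[Y_n(\mathbf c)]=\Big\langle\prod_{j=0}^n\chi(\alpha_j)\Big\rangle=\av{e^{-V(\rho_n)/2}}+o(1).
\end{equation}

Now fix a sequence $\{c_j\}$ for which $|\mathbf c|^2/n\to1$ and \eqref{conc} holds for all $m$ and all rational $s_k,t_k$. Almost every sequence qualifies. The functions $Z_n=\sqrt{w/n}\,P_n$ are then bounded in $L^2(\R)$. By \eqref{ratio}, $f_n(s_k)-Z_n(X+s_k/n)\to0$ in probability. Since $\mathbf c\cdot\alpha(x)=\sum_kt_kZ_n(x_k)$, relations \eqref{conc} and \eqref{mean} give
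\begin{equation}\label{char}
\Big\langle\exp\Big(i\sum_kt_kf_n(s_k)\Big)\Big\rangle-\av{e^{-V(\rho_n)/2}}\to0
\end{equation}
for all rational $s_k,t_k$.

The variables $f_n(0)=Z_n(X)$ are tight. By Lemma \ref{lem3.3} and Montel's theorem, $\{f_n\}$ is tight in $\mathcal H$. The variables $\rho_n(X)$ are also tight. So every subsequence has a further one along which $f_n\to f$ and $\rho_n(X)\to\rho$ in law. By Lemma \ref{lem3.2}(a), $\rho$ stochastically dominates $\nu_K'(X)$. Thus $\rho>0$ almost surely, and its mean obeys the stated bound. Take $G$ independent of $\rho$. By \eqref{char} and the continuity of characteristic functions, $f$ and $\sqrt\rho\,G(\rho\,\cdot)$ have the same joint distributions at rational points. These distributions determine a law on $\mathcal H$, because the evaluations at rational points form a countable separating family of continuous functions on this Polish space.
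\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.4}]
We may assume that $\theta(U)>0$. Let $B\subset U\cap\Sigma$ be compact with $|B|>0$. Fix a sequence $\{c_j\}$, not identically zero, for which the conclusion of Lemma \ref{lem3.5} holds.

For $f\in\mathcal H$, $f\not\equiv0$, let $R(f)$ be the number of distinct zeros in $(0,1)$. Let $Q_M(f)$ be the number of zeros, with multiplicity, in the open set $\{0<\Re z<1,\ 0<|\Im z|<M\}$. A zero $z$ of $P_n$ can contribute to $R(f_n)$ or $Q_M(f_n)$ only if $X\in(\Re z-1/n,\Re z)$. For fixed $M$ and large $n$, we have $B+(0,1/n)\subset U$ and $M/n<1$. Integration over $B$ then gives
\begin{equation}\label{count}
\frac1nN_n^*(U)\ge|B|\av{R(f_n)},\qquad\frac1nN_n(\widehat U)\ge|B|\av{Q_M(f_n)}.
\end{equation}

Take a subsequence along which $N_n^*(U)/n$ tends to its lower limit, and pass to a further one as in Lemma \ref{lem3.5}. A simple real zero is a sign change, and it persists under small perturbations in $\mathcal H$. So $R$ is lower semicontinuous at every $f\not\equiv0$ whose real zeros are simple. Skorokhod's representation theorem, Fatou's lemma and Lemma \ref{lem3.4} show that along this subsequence
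\[
\liminf\av{R(f_n)}\ge\E\big[R\big(G(\rho\,\cdot)\big)\big]=\frac{\E[\rho]}{\sqrt3},
\]
where the expectation is over $\rho$ and $G$. By \eqref{count},
\[
\liminf_{n\to\infty}\frac1nN_n^*(U)\ge\frac1{\sqrt3}\int_B\nu_K'\,dx.
\]

Similarly, start from a subsequence along which $N_n(\widehat U)/n$ tends to its lower limit. By Hurwitz's theorem, $Q_M$ is lower semicontinuous at every $f\not\equiv0$. So this lower limit is at least $|B|\,\E[Q_M(G(\rho\,\cdot))]$ for every $M$, where $\rho$ does not depend on $M$. Letting $M\to\infty$ and using Lemma \ref{lem3.4}, we obtain
\[
\liminf_{n\to\infty}\frac1nN_n(\widehat U)\ge\Big(1-\frac1{\sqrt3}\Big)|B|\,\E[\rho]\ge\Big(1-\frac1{\sqrt3}\Big)\int_B\nu_K'\,dx.
\]
To get \eqref{two}, let $B$ run through a sequence of compact sets with $\int_B\nu_K'\,dx\to\theta(U)$. Finally, \eqref{squeeze} follows from \eqref{two} with $U=\R$, since $N_n^*(\R)\le N_n(\R)\le n-N_n(\widehat\R)$.
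\end{proof}

The remaining step compares lower bounds with a known total mass. Simon \cite{Si} argues in this way for the measures $K_n(x,x)\,d\mu(x)/n$.

\begin{proof}[Proof of Theorem \ref{thm2.3}]
Since $0\le N_n/n\le1$, it suffices to prove almost sure convergence. Put $\kappa=\nu_K([a,b])$.

(a) Here $\nu_K$ is absolutely continuous and is carried by $\Sigma$, so $\theta(U)=\nu_K(U)$ for every open $U$. In particular $\theta(\R)=1$, and \eqref{squeeze} gives \eqref{global}. By \eqref{two}, almost surely,
\[
\liminf_{n\to\infty}\frac1nN_n^*([a,b])\ge\frac\kappa{\sqrt3},\qquad
\liminf_{n\to\infty}\frac1nN_n^*(\R\setminus[a,b])\ge\frac{1-\kappa}{\sqrt3}.
\]
Together with \eqref{global}, these inequalities give \eqref{local}.

(b) Since $[a,b]\subset K$, the restriction of $\nu_K$ to $[a,b]$ is at most $\nu_{[a,b]}$, by the monotonicity of harmonic measure. So this restriction is absolutely continuous, and $\theta(U)=\kappa$ for $U=(a,b)$. Dauvergne \cite{Dau} proved that if $\mu$ is STU regular and the coefficients are nondegenerate and i.i.d.\ with $\E[\log(1+|c_0|)]<\infty$, then the measures $N_n(\cdot)/n$ converge weakly to $\nu_K$ almost surely. Applied to the closed rectangle $\Gamma=\{a\le\Re z\le b,\ |\Im z|\le1\}$, this gives $\limsup N_n(\Gamma)/n\le\kappa$. As $N_n([a,b])\le N_n(\Gamma)-N_n(\widehat U)$, the second inequality in \eqref{two} yields
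\[
\limsup_{n\to\infty}\frac1nN_n([a,b])\le\kappa-\Big(1-\frac1{\sqrt3}\Big)\kappa=\frac\kappa{\sqrt3}
\]
almost surely. The first inequality in \eqref{two} is the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
As just noted, $\nu_K$ is absolutely continuous on each of the finitely many intervals that form $K$. Since $w>0$ a.e.\ on $K$, it is absolutely continuous with respect to $w(x)\,dx$. Theorem \ref{thm2.3}(a) now gives \eqref{global}.
\end{proof}

\end{document}
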